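\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem*{Th*}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fN}{\mathfrak N}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\SPL}{\mathrm{SPL}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\GPL}{\mathrm{G/PL}}
\newcommand{\GO}{\mathrm{G/O}}
\newcommand{\GT}{\mathrm{G/TOP}}
\newcommand{\PLO}{\mathrm{PL/O}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\let\le\leqslant
\let\ge\geqslant

\title{Vertex links of piecewise linear manifolds and the Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the question of which invariants of a closed piecewise linear manifold can be recovered from the list of vertex links of its triangulation. We prove that two closed PL manifolds of the same dimension have triangulations with equally many vertex links of each unoriented isomorphism type if and only if their Euler characteristics are equal. It is enough to alter one simplex in each of two given triangulations. No smoothability is assumed. The main step is to detect the exotic mod~$2$ characteristic numbers of PL manifolds on bundles over projective spaces whose structure group has order two.
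\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a closed combinatorial manifold. Denote by
\[
\lambda(K)=\sum_{v}[\lk v]
\]
the formal sum of the isomorphism classes of the links of its vertices. Neither $K$ nor the links are assumed to be oriented. The Euler characteristic is a function of $\lambda(K)$, since a simplex of dimension $i$ is seen in exactly $i+1$ links. This leads to the following problem.
\[
\parbox[c]{14cm}{Which invariants of a closed PL manifold can be recovered from $\lambda(K)$, where $K$ is an arbitrary triangulation of it? In particular, when do two manifolds have triangulations with the same links?}
\]
We solve this problem in all dimensions.

\begin{Th}\label{main}
Let $K$ and $L$ be nonempty closed combinatorial manifolds of dimension $n\ge1$ with $\chi(K)=\chi(L)$. Then one can replace one $n$-simplex of $K$ and one $n$-simplex of $L$ by combinatorial balls with the same boundaries, so that the resulting complexes $K'$ and $L'$ satisfy $\lambda(K')=\lambda(L')$.
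\end{Th}

The complexes $K'$ and $L'$ are PL homeomorphic to $K$ and $L$. So, for instance, every closed PL manifold of odd dimension has a triangulation whose links are exactly those of a triangulated sphere.

We recall what was known. N.~Levitt \cite{Lev} showed that a numerical homotopy invariant of finite complexes given by a local formula is a multiple of $\chi$. For PL invariants of closed manifolds, the same conclusion was obtained by J.~Roberts \cite{Rob} for linear combinations of face numbers, and by L.~Yu \cite{Yu} for sums $\sum_v\psi(\lk v)$ in which the real number $\psi(\lk v)$ depends only on the face numbers of the link. Links with orientations carry more information: they determine the Pontryagin numbers, by N.~Levitt and C.~Rourke \cite{LR}. A.~Gaifullin \cite{G1,G2} described all rational local formulae for characteristic classes and posed the problem of inverting the oriented version of $\lambda$.

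The closest earlier work is that of M.~Del Zotto, A.~Gadde and P.~Putrov \cite{DGP}. They consider coloured triangulations of oriented manifolds and the group of formal combinations of their local data modulo those of spheres. They show that this group is a quotient of the oriented PL cobordism group, that the kernel consists of torsion, and that all torsion classes of \emph{smooth} manifolds lie in the kernel. Two of their ideas are used below: a triangulated null-cobordism expresses the local data of its boundary through spheres, and a bundle with finite structure group has the same local data as the product. Their treatment of torsion rests on explicit generators of the smooth cobordism ring, and so does not cover the exotic classes of PL manifolds.

In the unoriented theory all cobordism classes are torsion, and exotic ones exist from dimension $8$ on. They are the main subject of this paper. Let $\fN_*$ and $\fN_*^{\PL}$ be the smooth and PL unoriented cobordism rings, and let $C_2$ be the group of order two. Denote by $J\subset\fN^{\PL}_*$ the subgroup generated by the classes
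\begin{equation}\label{gen}
[S^q\times_{C_2}F]+[\RP^q\times F],
\end{equation}
where $q\ge1$ and $F$ is a closed PL manifold with a PL involution. Clearly, $J$ is an ideal.

\begin{Th}\label{ideal}
The ideal $J$ consists of all PL cobordism classes with even Euler characteristic.
\end{Th}

For smooth manifolds, results of this kind go back to P.~Conner and E.~Floyd \cite{CF}. Theorem~\ref{main} remains true if links are replaced by neighbourhoods of any fixed radius.

\begin{Cor}
Let $M$ and $M'$ be nonempty closed PL $n$-manifolds with $\chi(M)=\chi(M')$. For each $R$ they have triangulations with equally many combinatorial balls of radius $R$ of each isomorphism type. Hence a PL invariant with values in an arbitrary set that can be computed from these numbers is a function of $\chi$.
\end{Cor}
\begin{proof}
Take $K'$ and $L'$ from Theorem~\ref{main}. Subdivide both barycentrically the same number of times, until each ball of radius $R$ lies in the open star of an old vertex. If a ball lies in $m$ such stars, count it with weight $1/m$ in each. The contribution of a star depends only on its isomorphism type.
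\end{proof}

We do not settle the oriented version of the problem for non-smoothable manifolds.

Theorem~\ref{ideal} follows from a statement about the space $Z=B(\PLO)$. A class $c\in H^*(Z;\F_2)$ is a characteristic class of PL bundles, by means of the map $B\PL\to Z$. If $c$ is primitive, then it is additive under Whitney sum and vanishes on vector bundles.

\begin{Th}\label{detect}
For each nonzero primitive class $c\in H^n(Z;\F_2)$ there are $q\ge1$ and a closed PL manifold $F^{n-q}$ with a PL involution such that $c$ is nonzero on the tangent bundle of $S^q\times_{C_2}F$.
\end{Th}

The difficulty is that $\dim F$ has to be less than $n$. We build $F$ around a fixed component whose normal data form a block bundle of homotopy projective spaces of small dimension. There are two cases.
\begin{itemize}
\item If $c$ is nonzero on $\GPL$, the fixed component has codimension $3$. The vanishing of splitting invariants then forces the equivariant characteristic classes to be nonzero in high degrees. Dimension $8$ is exceptional and needs an involution of M.~Hirsch and J.~Milnor.
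\item If $c$ is zero on $\GPL$, we detect its suspension on an element of a Burnside ring and realize this element by equivariant self-maps of a sphere of small dimension.
\end{itemize}

In section~2 we deduce Theorem~\ref{main} from Theorem~\ref{ideal}. Section~3 contains the computations with normal invariants, and section~4 contains the surgery. Theorems~\ref{detect} and~\ref{ideal} are proved in section~5. Unless stated otherwise, (co)homology has coefficients in $\F_2$.

\section{Links and cobordism}

\subsection{The group of links}
Let $\Lambda_n$ be the free abelian group on the isomorphism classes of combinatorial $(n-1)$-spheres. Let $\Lambda_n^0$ be the subgroup generated by the differences $\lambda(S)-\lambda(S')$, where $S$ and $S'$ are combinatorial $n$-spheres. We write $\equiv$ for congruence modulo $\Lambda_n^0$, and $\omega$ for the common class of all $\lambda(S)$.

\begin{Lem}\label{boundary}
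For a compact combinatorial $(n+1)$-manifold $W$,
\[
\lambda(\partial W)=\sum_{\varnothing\ne\tau\in W}(-1)^{\dim\tau}\lambda(\partial\st\tau).
\]
In particular, $\lambda(\partial W)\equiv\chi(W)\,\omega$.
\end{Lem}
\begin{proof}
Each closed star is a combinatorial ball. Fix a vertex $v$. If $v\notin\tau$ and $\tau\cup v$ is a simplex, then $v$ has the same link in $\st\tau$ and in $\st(\tau\cup v)$. So the contributions of $v$ to these two terms cancel. Only $\tau=v$ remains. It contributes the link of $v$ in $\partial W$ if $v\in\partial W$, and nothing otherwise.
\end{proof}

Any triangulation of the boundary of a compact PL manifold extends to the manifold. Apply Lemma~\ref{boundary} to a cylinder. For two triangulations $K$ and $K_1$ of one manifold we obtain $\lambda(K)+\lambda(K_1)\equiv\chi(K)\omega$. Hence
\begin{equation}\label{double}
2\lambda(K)\equiv\chi(K)\,\omega,\qquad \lambda(K)\equiv\lambda(K_1).
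\end{equation}
If $n$ is odd, then $\omega\equiv2\lambda(\RP^n)\equiv0$, because $S^n$ is a double cover of $\RP^n$. If $n$ is even, then $\chi(\partial W)=2\chi(W)$. In both cases the element
\[
\phi(K)=\lambda(K)-\tfrac12\chi(K)\,\omega\in\Lambda_n/\Lambda_n^0,
\]
which is defined when $\chi(K)$ is even, vanishes on boundaries. So $\phi$ is a homomorphism on the group of PL cobordism classes with even Euler characteristic.

\begin{Lem}\label{phiJ}
The classes in $J$ have even Euler characteristic, and $\phi(J)=0$.
\end{Lem}
\begin{proof}
The two manifolds in \eqref{gen} are quotients of $S^q\times F$ by two commuting free involutions. Choose a triangulation of $S^q\times F$ invariant under both, so fine that the quotients $K_1$ and $K_2$ are simplicial complexes. Then $2\lambda(K_1)=2\lambda(K_2)$ in the free group $\Lambda_n$. So $\lambda(K_1)=\lambda(K_2)$ and $\chi(K_1)=\chi(K_2)$. By \eqref{double}, $\phi(K_1\sqcup K_2)=0$.
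\end{proof}

\subsection{From congruence to equality}

\begin{Lem}\label{realize}
If $\lambda(K)\equiv\lambda(L)$, then the conclusion of Theorem~\ref{main} holds for $K$ and $L$.
\end{Lem}
\begin{proof}
Fix a combinatorial ball $D$ with boundary $\partial\Delta^n$ and with two $n$-simplices $\delta_1,\delta_2$ that are disjoint from each other and from $\partial D$. Call a complex \emph{marked} if it is obtained from a closed combinatorial manifold by replacing an $n$-simplex with $D$.

We claim that $\Lambda_n^0$ is generated by differences of marked spheres. Let $\sigma_1,\dots,\sigma_m$ be all $n$-simplices of a sphere $S$, and identify each $\partial\sigma_i$ with $\partial D$. For $A\subset\{1,\dots,m\}$, let $S^A$ be obtained by replacing the $\sigma_i$, $i\in A$, with $D$. No vertex of $S$ lies in all the $\sigma_i$. So for each vertex, old or new, there is an index $i$ whose presence in $A$ does not affect its contribution to $\lambda(S^A)$. Therefore $\sum_A(-1)^{|A|}\lambda(S^A)=0$. This writes $\lambda(S)$ as a combination of marked spheres with coefficients adding up to $1$, and the claim follows.

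For marked complexes $X_0,\dots,X_r$, form the connected sum $X_0\#\dots\#X_r$ by removing $\delta_2$ from $X_{i-1}$ and $\delta_1$ from $X_i$ and gluing along a fixed bijection of vertices. Then
\[
\lambda(X_0\#\dots\#X_r)=\sum_i\lambda(X_i)+r\gamma,
\]
where $\gamma\in\Lambda_n$ depends only on $D$ and the bijection. Mark $K$ and $L$, and call the results $K_0$ and $L_0$. By \eqref{double} and the claim, there are marked spheres $S_i,S_i'$ with
\[
\lambda(K_0)+\sum_{i=1}^r\lambda(S_i)=\lambda(L_0)+\sum_{i=1}^r\lambda(S_i').
\]
Take $K'=K_0\#S_1\#\dots\#S_r$ and $L'=L_0\#S'_1\#\dots\#S'_r$.
\end{proof}

\begin{proof}[Proof that Theorem~\ref{ideal} implies Theorem~\ref{main}]
The manifold $K\sqcup L$ has even Euler characteristic, so $\phi(K\sqcup L)=0$. Thus $\lambda(K)+\lambda(L)\equiv\chi(L)\omega\equiv2\lambda(L)$, and Lemma~\ref{realize} applies.
\end{proof}

\section{Normal invariants modulo \texorpdfstring{$2$}{2}}

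\subsection{Known results}
All H-space structures are given by Whitney sum, which on $\SG$ is composition. The other operation on $\SG=Q_1S^0$, namely $(f,g)\mapsto f+g-1$, is denoted by $*$.

\smallskip
\textbf{(A)} See \cite{RS,MS} and \cite[Ch.~4]{MM}. There are classes $K_m\in H^m(\GT)$ for $m\equiv2\bmod4$, and classes $\ell_m\in H^m(\GT)$ for $m\equiv0\bmod4$. All are primitive, and the $\ell_m$ are reductions of $\Z_{(2)}$-classes. Put $K=\sum K_m$ and $\ell=\sum\ell_m$, and let $\mathrm v$ be the total Wu class. The Arf invariant of the normal map given by $(Q,\partial Q)\to(\GPL,\mathrm{pt})$ is
\begin{equation}\label{arf}
\langle\mathrm v(Q)^2K,[Q,\partial Q]\rangle .
\end{equation}
If $Q$ is a $\Z/2$-manifold on which $K$ vanishes, then the signature obstruction in $\Z/2$ is $\langle\mathrm v(Q)^2\ell,[Q]\rangle$.

At the prime $2$ we have $\GPL\simeq Y\times Y'$. Here $Y'$ is the $5$-connected cover. It is a product of Eilenberg--MacLane spaces $K(\Z/2,m)$ and $K(\Z_{(2)},m)$ with fundamental classes $K_m$ and $\ell_m$, $m\ge6$. The space $Y$ is the fourth Postnikov stage. It fibres over $K(\Z/2,2)$ with fibre $K(\Z_{(2)},4)$, and the mod~$2$ spectral sequence of this fibration collapses. For $m\equiv2\bmod4$, $m\ge6$, let $\varepsilon_m\colon K(\Z/2,m)\to\GPL$ be the inclusion of the factor. For $m\equiv0\bmod4$, $m\ge8$, let $\varepsilon_m\colon K(\Z/2,m-1)\to\GPL$ be the Bockstein followed by the inclusion of the factor.

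\smallskip
\textbf{(B)} See \cite[Ch.~5, 6]{MM}. The space $\PLO$ is $6$-connected, and $\pi_7(\PLO)=\Z/28$. The ring $H_*(\GO)$ is polynomial, and $H_*(\SG)$ maps onto it. The ring $H^*(\SG)$ is detected by elementary abelian $2$-groups \cite{Q}, so it is polynomial too. Denote by $w_i\in H^i(\SG)$ the pull-backs of the Stiefel--Whitney classes under the unit map $\SG\to B\mathrm O$. This map factors through $\GO$, so $w_4$ comes from $H^4(\GO)=H^4(Y)$.

Let $s_i\in H^i(\SG)$ be the cohomology suspension of the $(i+1)$-st Stiefel--Whitney class of the universal spherical fibration. It is primitive. It is also additive for $*$, being the functional square $\Sq^{i+1}$ of $f-1$.

\smallskip
\textbf{(C)} We use the following computation.
\begin{Th*}[Brumfiel, Madsen, Milgram \cite{BMM}]
The image of $H^*(\GT)\to H^*(\SG)$ is generated, as an algebra over the Steenrod algebra, by the images $k_r$ of the classes $K_{2^r-2}$, $r\ge2$. They satisfy
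\[
k_r(f*g)=k_r(f)+k_r(g)+\sum_{\substack{i+j=2^r-2\\ i,j>0}}s_i(f)s_j(g).
\]
\end{Th*}

\textbf{(D)} Let $V$ be an elementary abelian $2$-group. For $X=\SG$ or $\GPL$, homotopy classes of maps $BV\to X$ correspond bijectively to maps of unstable algebras $H^*(X)\to H^*(BV)$ \cite{Lan}. A non-nilpotent element of an unstable algebra has nonzero image under a map of unstable algebras to some $H^*(BV)$ \cite{Sch}. Finally, $[BV,\SG]=1+I$, where $I$ is the $2$-adic completion of the augmentation ideal of the Burnside ring of $V$ \cite{AGM}.

\subsection{The Burnside ring}
For a character $x\in H^1(BV)$, let $[x]$ be the corresponding two-point $V$-set, and put $a_x=[x]-2$. Then $a_0=0$ and $a_x^2=-2a_x$. As a $\Z_2$-module, $I^q$ is generated by the products of at least $q$ elements $a_x$. In particular, $2I^q\subset I^{q+1}$. The element $1+a_x$ comes from the reflection map $\RP^\infty\to\mathrm{SO}$, so $s_i(1+a_x)=x^i$ and $k_r(1+a_x)=0$.

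Call an element of $1+I$ \emph{PL-trivial} if its image in $[BV,\GPL]$ is zero, that is, if it lifts to $\SPL$. For $\alpha\in I$ and a cohomology class $\zeta$ we abbreviate $\zeta(1+\alpha)$ to $\zeta(\alpha)$.

Compare the two ways of evaluating $s_i$ and $k_r$ on $(1+\alpha)(1+\beta)=1+\alpha+\beta+\alpha\beta$. We get $s_i(\alpha\beta)=0$ and
\begin{equation}\label{kr}
k_r(\alpha\beta)=\sum_{i+j=2^r-2,\ i,j>0}s_i(\alpha)s_j(\beta).
\end{equation}
Thus $k_r$ is additive on $I^2$ and zero on $I^3$.

The product of $q$ virtual bundles $L_i-1$, with $L_i$ real line bundles, has no Stiefel--Whitney classes in positive degrees below $2^{q-1}$. Hence $w_4$ is additive on $I^3$ and zero on $I^4$. Direct computation gives
\begin{equation}\label{w4}
w_4(a_xa_ya_z)=\Sq^1(xyz).
\end{equation}
It follows that $w_4$ and $K_2^2$ form a basis of $H^4(Y)$.

\begin{Lem}\label{trivial}
An element of $1+I$ is PL-trivial if and only if it is a product of elements $1+a_x$ and an element $1+\alpha$ with $\alpha\in I^3$ and $w_4(\alpha)=0$. The group of such $\alpha$ is generated by $I^4$ and the elements $(a_x+a_y-a_{x+y})a_za_{z'}$.
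\end{Lem}
\begin{proof}
By (A), (C) and (D), an element is PL-trivial exactly when $w_4$ and all $k_r$ vanish on it. After multiplication by elements $1+a_x$ we may assume that it lies in $1+I^2$. So we must show that the $k_r$ are jointly injective on $I^2/I^3$.

This $\F_2$-space is spanned by the elements $2a_x$, $x\ne0$, and by the elements $b_P=[x][y]-4$, which depend only on the plane $P=\langle x,y\rangle$. Put $q=2^r$. By \eqref{kr},
\[
k_r(2a_x)=\frac{x^q}{x^2},\qquad k_r(b_P)=\frac{yx^q+xy^q}{xy(x+y)}.
\]
Suppose that all $k_r$ vanish on a sum of distinct spanning elements. Let $\Omega$ be the corresponding sum of the rational forms $dx/x^2$ and $(y\,dx+x\,dy)/(xy(x+y))$. If $x_1,\dots,x_N$ is a basis of characters, then $\Omega$ vanishes on all the vectors $(x_1^{2^r},\dots,x_N^{2^r})$, $r\ge2$. These span the whole space over $\F_2(x_1,\dots,x_N)$, since the Moore determinant is nonzero. So $\Omega=0$.

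As $\Omega$ has no double poles, no $2a_x$ occurs. The coefficient of the simple pole along $x=0$ is then $\sum dx/y_P$. Here $P$ runs over the occurring planes that contain $x$, and $y_P$ generates $P/\langle x\rangle$. Reciprocals of distinct linear forms are linearly independent, so no $b_P$ occurs. This proves the first statement.

Modulo the elements listed in the second statement, $a_xa_ya_z$ is symmetric and trilinear over $\F_2$. By \eqref{w4}, the kernel of $w_4$ on this quotient is spanned by the image of $\ker(\Sq^1\colon H^3(BV)\to H^4(BV))$. The latter kernel is spanned by the $x^2y+xy^2$, and $a_x^2a_y+a_xa_y^2=-4a_xa_y$ lies in $I^4$.
\end{proof}

\begin{Lem}\label{low}
Let $c\in H^*(\GPL)$ be a nonzero primitive class that vanishes on $\SG$. Then its restriction to $Y'$ is nonzero and is not of the form $\Sq^aK_6$.
\end{Lem}
\begin{proof}
Otherwise $c=e\,\Sq^aK_6+c'$, where $e\in\F_2$, $0\le a\le6$, and $c'\in H^*(Y)$ is primitive. The element $1+a_xa_ya_z$, with independent characters, has $K_2=K_6=0$. By \eqref{w4}, its map to $Y$ lifts to the class $\Sq^1(xyz)$ in the fibre $K(\Z_{(2)},4)$. This class detects all primitives of the fibre. So $c'$ vanishes on the fibre, and $c'=\theta K_2$ for a Steenrod operation $\theta$.

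Evaluation on $1+a_xa_y$ now gives
\[
\theta(xy)=e\,\Sq^a(x^5y+x^4y^2+x^3y^3+x^2y^4+xy^5).
\]
All exponents on the left are powers of $2$. If $e=1$, then for $a=0,\dots,6$ the right side contains $x^5y$, $x^6y$, $x^6y^2$, $x^6y^3$, $x^9y$, $x^{10}y$, $x^{10}y^2$, respectively. Thus $e=0$ and $\theta(xy)=0$. Hence $\theta K_2=0$ and $c=0$.
\end{proof}

\subsection{Classes that vanish on $\GPL$}
Put $H=H^*(\SG)$, and let $H'\subset H$ be the image of $H^*(\GPL)$. It is a Hopf subalgebra.

\begin{Lem}\label{poly}
The quotient of $H$ by the ideal generated by the elements of $H'$ of positive degree is a polynomial algebra.
\end{Lem}
\begin{proof}
Let $U$ be the module over the Steenrod algebra generated by the $k_r$. We first show that $U$ consists of all primitive classes that vanish on the elements $1+a_x$ and on $1+I^3$, for all $V$.

Such a class is determined by its value on $1+b_P$ for $V$ of rank two, since $2a_x$ and all other $b_P$ are pull-backs of this element. The value lies in the ideal of positive-degree elements of $\F_2[x,y]^{\mathrm{GL}_2}$. As a module over the Steenrod algebra, this ideal has one generator in each degree $2^r-2$, $r\ge2$, and no others \cite{HP}. The polynomial $k_r(b_P)$ contains the monomial $(xy)^{2^{r-1}-1}$, which cannot occur in a Steenrod square of positive degree. So the $k_r(b_P)$ generate the ideal, and the description of $U$ follows. It implies that
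\begin{equation}\label{root}
\zeta\ \text{primitive and}\ \zeta^2\in U\quad\Longrightarrow\quad\zeta\in U.
\end{equation}

Since $H$ is polynomial, it suffices to prove that the map of indecomposables $QH'\to QH$ is injective. In odd degrees, indecomposables coincide with primitives, so there is nothing to prove. By (A), (C) and Serre's description of $H^*(K(\Z,4))$, in an even degree $d$ the space $QH'$ is spanned by $U$ and, if $d=2^a+2$ with $a\ge1$, by one more class
\[
\theta_d=\Sq^{2^{a-1}}\cdots\Sq^4\Sq^2w_4\qquad(\theta_4=w_4).
\]
By the Wu formula, $\theta_d$ equals $w_d$ modulo decomposables.

Put $e=d/2$. There is a primitive class $p\in H_e(\SG)$ with $\langle w_e,p\rangle=1$ and $\langle s_e,p\rangle=0$. For $e=2$ take the Hurewicz image of $\eta^2$. For odd $e$, the $e$-th Newton polynomial in the $w_i$ is additive for $*$. On $1+b_P$ it equals $x^e+y^e+(x+y)^e\ne0$, whereas $s_e$ vanishes there. So some homology class has Newton number $1$ and $s_e$-number $0$. As $e$ is odd, we can make this class primitive by adding $*$-decomposables. This gives $p$.

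The class $p*p$ is primitive, so it annihilates the decomposables of $H$. The Whitney formula gives $\langle\theta_d,p*p\rangle=1$. By (C), the reduced $*$-coproduct of an element of $U$ is a sum of terms $s_i\otimes s_j$, so $p*p$ annihilates $U$. Hence no element of $\theta_d+U$ is decomposable in $H$. Finally, an element of $U$ that is decomposable in $H$ is the square of a primitive class. By \eqref{root}, it is decomposable in $H'$.
\end{proof}

\begin{Prop}\label{zeta}
Let $c\in H^n(Z)$ be a nonzero primitive class that vanishes on $\GPL$. Then there is $\zeta\in H^{n-1}(\SG)$ whose restriction to $\SPL$ is the cohomology suspension of $c$. The class $\zeta$ is nonzero on some PL-trivial element.
\end{Prop}
\begin{proof}
Consider the multiplicative bar spectral sequence
\[
\mathrm{Tor}^{H_*(\GO)}(H_*(\GPL),\F_2)\Longrightarrow H_*(Z).
\]
Let $A$ be the Hopf kernel of $H_*(\GO)\to H_*(\GPL)$. It is polynomial, by (B) and Borel's theorem. So the $E^2$-term is the tensor product of the Hopf cokernel, in filtration $0$, and an exterior algebra on $QA$, in filtration $1$. The spectral sequence collapses.

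Compare it with the bar spectral sequence of $\PLO$. For $y\in H_*(\PLO)$, the suspension $\sigma y\in H_*(Z)$ has filtration at most $1$ and is represented by the image of $y$ in $QA$. If this image is zero, then $\sigma y$ comes from $\GPL$ and $\langle c,\sigma y\rangle=0$. So the functional $y\mapsto\langle c,\sigma y\rangle$ factors through the image of $H_*(\PLO)$ in $H_*(\GO)$. Extend it to $H_{n-1}(\GO)$, and let $\zeta$ be its pull-back to $\SG$.

By Lemma~\ref{poly} and (D), the Hopf kernel of $H_*(\SG)\to H_*(\GPL)$ is spanned by the images of $H_*(BV)$ under PL-trivial maps. This kernel maps onto $A$. Therefore the ring $H_*(Z)$ is generated by the image of $H_*(\GPL)$ and by suspensions of classes that come from maps $BV\to\SPL$. A nonzero primitive class cannot vanish on all ring generators.
\end{proof}

\section{Construction of involutions}

For a PL manifold $N$ with a PL involution, put $N_h=N\times_{C_2}S^\infty$. Let $\hat c(N)\in H^*(N_h)$ be the value of $c$ on the tangent bundle along the fibres of $N_h\to\RP^\infty$. The generator of $H^1(\RP^\infty)$, and its pull-backs, are denoted by $t$. In this section $c\in H^n(Z)$ is primitive.

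\subsection{Closing up a fixed component}
By a \emph{neighbourhood of codimension $r$} we mean the total space $N$ of an $r$-disc block bundle over a closed connected PL manifold $B$, with a blockwise PL involution that has fixed set $B$, such that $N$ retracts to $B$ by an equivariant deformation. Then $N_h\simeq B\times\RP^\infty$.

\begin{Lem}\label{close}
Let $N$ be a neighbourhood of codimension $r$, and suppose that $\hat c(N)=bt^i$, where $b$ is the top class of $B$ and $i>r$. Then the conclusion of Theorem~\ref{detect} holds for $c$.
\end{Lem}
\begin{proof}
Put $q=i-r$, so that $\dim N=n-q<n$. The module $\fN^{\PL}_*(\RP^\infty)$ is free on the classes of the projective spaces. So there is a free cobordism $W$ from $\partial N$ to a union of manifolds $P_j\times S^j$ with antipodal involutions. Put
\[
F=N\cup W\cup\bigsqcup_jP_j\times D^{j+1}.
\]
The class $\hat c$ vanishes on $P_j\times D^{j+1}$, because $c$ is additive, is zero on vector bundles, and $\dim P_j<n$.

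Let $T\in H^r(N_h,\partial N_h)$ be the Thom class. Its restriction to $\mathrm{pt}\times\RP^\infty$ is $t^r$, since the involution on the normal sphere is free. Extend $Tbt^q$ by zero to a class $\xi\in H^n(F_h)$. Then $\xi$ and $\hat c(F)$ agree on $N_h$ and on each $(P_j\times D^{j+1})_h$. Their difference comes from $H^n(W/C_2,\partial W/C_2)=0$. So $\hat c(F)=\xi$, and this class takes the value $1$ on $S^q\times_{C_2}F$. The tangent bundle of this manifold differs from the tangent bundle along the fibres by a vector bundle.
\end{proof}

\begin{Lem}\label{eight}
Theorem~\ref{detect} holds for $n\le8$.
\end{Lem}
\begin{proof}
By (B), the only class to consider is the mod~$2$ reduction $c\in H^8(Z)$ of the first smoothing obstruction. Milnor's sphere $\Sigma^7$ that generates $\Z/28$ \cite{EK} has a smooth free involution with an invariant sphere $S^6$ \cite{HM}. Let $N$ be the cone on this $S^6$. It is a neighbourhood of codimension $7$ of a point.

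The two halves of $\Sigma^7$ are PL balls, so $\Sigma^7$ is equivariantly PL homeomorphic to $\partial(N\times D^1)$. Here and below the involution on a disc is antipodal. The manifold $Q=\partial(N\times D^2)/C_2$ is the union of an $8$-ball and an interval bundle over $\Sigma^7/C_2$. The interval bundle is smooth and has boundary $\Sigma^7$. So $c(Q)\ne0$. Since $c(Q)$ is the pull-back of $\hat c(N)$, we have $\hat c(N)=t^8$. Apply Lemma~\ref{close}.
\end{proof}

\subsection{Surgery over a base}
Let $B$ be a finite simplicial complex, and let $k\ge2$ be even. Let $\widetilde E\to B$ be a fibration with a fibrewise involution whose fibre is $S^k$ with the antipodal map. Put $E=\widetilde E/C_2$, and let $E_\sigma$ be the part of $E$ over a simplex $\sigma$.

The Borel construction of $\widetilde E$ is a spherical fibration $\eta$ over $B\times\RP^\infty$. The vertical tangent spherical fibration of $E$ is stably the pull-back of $\eta-1$; compare \cite{BS}. Indeed, $\eta$ pulls back to $(\widetilde E\times_B\widetilde E)/C_2\to E$. This total space double covers $E\times_BE$, and one computes its vertical tangent fibration along the diagonal section using each of the two projections.

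The next proposition is an instance of blocked surgery; see \cite{BLR} for the general theory.

\begin{Prop}\label{surgery}
Suppose that $k+d\ge5$ and that $\widetilde E$ is trivialized over the skeleton $B^{(d-1)}$. Let $\xi$ be a PL reduction of the vertical tangent fibration of $E$ that is standard over $B^{(d-1)}$. Then there are classes $o_j\in H^j(B)$, for even $j\ge d$, with the following property. After adding to $\xi$ the normal invariants
\[
\varepsilon_{k+j}(o_jt^k)\quad(k+j\equiv2\bmod4),\qquad\varepsilon_{k+j-2}(o_jt^{k-2})\quad(k+j\equiv0\bmod4),
\]
it is realized by homotopy equivalences $f_\sigma\colon M_\sigma\to E_\sigma$ from PL manifolds, compatible with faces and standard over $B^{(d-1)}$.
\end{Prop}
\begin{proof}
Transversality gives a compatible system of degree one normal maps $f_\sigma$. Suppose that they are homotopy equivalences for $\dim\sigma<j$, where $j\ge d$. For a $j$-simplex $\sigma$, the obstruction to surgery on $f_\sigma$ relative to the boundary lies in $L_{k+j}(\Z/2,-)$. This group is zero for odd $j$. For even $j$ it is $\Z/2$ and is detected by the Arf invariant \cite[13A.1]{W}.

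In the second case the obstructions form a cocycle $o_j$, because the normal map over the boundary of a $(j+1)$-simplex bounds. Regard $o_j$ as a class of the pair $(B,B^{(j-1)})$ and add the stated normal invariant. Nothing changes over $B^{(j-1)}$. Each $f_\sigma$ with $\dim\sigma=j$ is composed with a normal map $M'_\sigma\to M_\sigma$. By \eqref{arf} and the equality $\mathrm v_1(M_\sigma)=t$, this map has Arf invariant $o_j(\sigma)$. Arf invariants add under composition, so all obstructions now vanish. Perform the surgeries, attach their traces to the blocks over larger simplices, and pass to $j+1$.
\end{proof}

If $B$ is a closed connected manifold, the blocks $M_\sigma$ give a neighbourhood $N$ of codimension $k+1$. Over $B^{(d-1)}$ put $N_\sigma=\sigma\times D^{k+1}$. For other simplices, let $N_\sigma$ be the cone on
\[
\widetilde M_\sigma\cup\bigcup_{\tau\subsetneq\sigma}N_\tau,
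\]
where $\widetilde M_\sigma$ is the double cover. This union is a homotopy sphere of dimension at least $5$, hence a PL sphere. The involution extends conically and has fixed set $\sigma$, which is unknotted because $k+1\ge3$. So the $N_\sigma$ form a disc block bundle. Its boundary is equivariantly fibre homotopy equivalent to $\widetilde E$. Therefore the tangent bundle along the fibres of $N_h$ has underlying spherical fibration $\tau_B\oplus\eta$.

\subsection{Fixed sets of codimension three}
Let $B$ be a triangulated finite skeleton of $K(\Z/2,d)$ of dimension greater than $n$, where $d\ge5$, and let $u$ be its fundamental class. Apply Proposition~\ref{surgery} to $E=B\times\RP^2$, with $\xi$ given by the normal invariant
\begin{equation}\label{data}
\varepsilon_{d+1}(ut)\quad\text{if }d\equiv1\bmod4,\qquad\varepsilon_{d+2}(ut)\quad\text{if }d\equiv2\bmod4.
\end{equation}
By the $s$-cobordism theorem the blocks are products. So we obtain a block bundle with fibre $\RP^2$ and a block homotopy trivialization of it.

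Cone its double cover as above, multiply by $D^{j-2}$, and take the quotient of the fibrewise boundary. For each $j\ge2$ this gives a block homotopy equivalence to $B\times\RP^j$. These equivalences are transverse restrictions of one another. So their normal invariants are restrictions of a single $\nu\colon B\times\RP^j\to\GPL$, with $j$ as large as we like. The map $\nu$ is trivial over $B^{(d-1)}$, so it lifts to $Y'$.

\begin{Lem}\label{tail}
If $d\equiv1\bmod4$, then in degrees at most $d+5$ we have $K(\nu)=ut+ut^5$ and $\ell(\nu)=0$.

If $d\equiv2\bmod4$, then $K(\nu)=0$, the lowest term of $\ell(\nu)$ is $\ell_{d+2}(\nu)=\Sq^1(ut)$, and the coefficient of $t^5$ in $\ell_{d+6}(\nu)$ is $\Sq^1u$.
\end{Lem}
\begin{proof}
Write $K(\nu)=\sum K_{(j)}t^j$ and $\ell(\nu)=\sum\ell_{(j)}t^j$. All coefficients lie in $H^{\ge d}(B)$.

For $j\ge2$ and any closed singular manifold $P\to B$, the induced normal map over $P\times\RP^j$ is realized by a homotopy equivalence. So \eqref{arf} vanishes on $P\times\RP^j$. We have $\mathrm v(\RP^j)=\sum_i\binom{j-i}{i}t^i$, and every mod~$2$ homology class of $B$ is represented by some $P$. Induction on the degree gives
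\begin{equation}\label{rec}
\sum_{i\ge0}\binom{j-i}{i}K_{(j-2i)}=0,\qquad j\ge2.
\end{equation}
The corrections from Proposition~\ref{surgery} contribute $\sum_{j\equiv2}o_j$ to $K_{(0)}$ and $\sum_{j\equiv0}o_j$ to $K_{(2)}$, the congruences being modulo $4$. By \eqref{rec}, $K_{(0)}=K_{(2)}$. So all $o_j$ vanish, and $\nu$ restricts to \eqref{data}. Now \eqref{rec} shows that $K_{(j)}=0$ for even $j$ and that all $K_{(j)}$ are multiples of $K_{(1)}$. It also gives $K_{(3)}=0$ and $K_{(5)}=K_{(1)}$. This determines $K(\nu)$ in both cases.

Let $d\equiv1\bmod4$. Then $\ell_{(0)}=\ell_{(1)}=\ell_{(2)}=0$, so the only possible term of $\ell(\nu)$ in the given range is $u't^3$ with $u'\in H^d(B)$. The equality $\Sq^1\ell=0$ forces $u'=0$.

Let $d\equiv2\bmod4$. The class $\ell_{d+2}(\nu)$ has degree at most $2$ in $t$, so it is given by \eqref{data}. In particular, $\ell_{(1)}=\Sq^1u$. Since $K(\nu)=0$, we may repeat the proof of \eqref{rec} with the signature obstruction, taking $j$ odd and $P$ a $\Z/2$-manifold. Such $P$ also represent all mod~$2$ homology classes. We obtain $\ell_{(3)}=0$ and $\ell_{(5)}=\ell_{(1)}$.
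\end{proof}

\begin{Lem}\label{three}
If, for some $d$, the class $c(\nu)\in H^*(B)[t]$ has degree greater than $3$ in $t$, then the conclusion of Theorem~\ref{detect} holds for $c$.
\end{Lem}
\begin{proof}
Let $c_it^i$ be the leading term. Choose a closed connected manifold $P\to B$ of dimension $n-i$ on which $c_i$ is nonzero. Pull back the block bundle to $P$ and cone it to a neighbourhood $N$ of codimension $3$. The tangent bundle along the fibres of $N_h$ is stably the sum of $\tau_P$, a vector bundle and the pull-back of $\pm\nu$. So $\hat c(N)$ is the top class of $P$ times $t^i$, and Lemma~\ref{close} applies.
\end{proof}

\section{Proofs of Theorems \ref{detect} and \ref{ideal}}

Fix a nonzero primitive class $c\in H^n(Z)$. By Lemma~\ref{eight} we may assume that $n>8$.

\subsection{The class $c$ is nonzero on $\GPL$}
The restriction of $c$ to $Y'$ is primitive. So it equals $\sum_j\theta_j\iota_j$, where the $\theta_j$ are Steenrod operations and $\iota_j$ is $K_j$ or $\ell_j$. The composite $\SG\to\GPL\to Z$ is null, so this sum is nonzero by Lemma~\ref{low}. Let $m$ be the largest index with $\theta_m\iota_m\ne0$. We assume that $c(\nu)$ has degree at most $3$ in $t$ for every $d$, and derive a contradiction. By Lemma~\ref{three}, this will settle the case.

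In the Milnor basis, with $e_j$ the $j$-th unit sequence, we have
\begin{equation}\label{milnor}
\Sq(R)(ut)=\Sq(R)u\cdot t+\sum_{j:\,r_j>0}\Sq(R-e_j)u\cdot t^{2^j}.
\end{equation}
The classes $\Sq(R)u$ with $\sum r_j\le d$ are linearly independent in the degrees that concern us. Hence, if $\theta(ut)$ has degree at most $3$ in $t$, then $\theta$ acts on classes of degree $d+1$ as zero or as a single square $\Sq^a$. Note also that only powers of $2$ occur as exponents of $t$ in \eqref{milnor}.

Let $m\equiv2\bmod4$. For $d=m-1$, Lemma~\ref{tail} gives $c(\nu)=\theta_m(ut)$. So $\theta_m\iota_m=\Sq^aK_m$ with $0\le a\le m$. By Lemma~\ref{low}, $m\ge10$. Now take $d=m-5$. Then $c(\nu)=\theta_{m-4}(ut)+\Sq^a(ut^5)$, and
\[
\Sq^a(ut^5)=\Sq^au\cdot t^5+\Sq^{a-1}u\cdot t^6+\Sq^{a-4}u\cdot t^9+\Sq^{a-5}u\cdot t^{10}.
\]
Since $0\le a\le d+5$, one of these four terms is nonzero. None of them can cancel against $\theta_{m-4}(ut)$. This is a contradiction.

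Let $m\equiv0\bmod4$. Write $\theta_m$ as a sum of admissible monomials of excess at most $m$ that do not end in $\Sq^1$. For $d=m-2$ we have $c(\nu)=\theta_m\Sq^1(ut)$. The monomials of $\theta_m\Sq^1$ are admissible and have excess at most $m-1$. Their sum can act as zero or as a single square only if $\theta_m=1$. So $m=n\ge12$. Now take $d=m-6$. Then $c(\nu)=\theta_{m-4}\Sq^1(ut)+\ell_m(\nu)$. By Lemma~\ref{tail}, its coefficient of $t^5$ is $\Sq^1u\ne0$. This is again a contradiction.

\subsection{The class $c$ is zero on $\GPL$}
Take $\zeta$ from Proposition~\ref{zeta}. It is a homomorphism on the group of PL-trivial elements, and it vanishes on the elements $1+a_x$.

\smallskip
\emph{Step 1: choice of an element of the Burnside ring.}
Elements of $I^q$ are trivial on the $(q-1)$-skeleton of $BV$. So, by Lemma~\ref{trivial}, there is a largest $q\ge3$ such that $\zeta$ is nonzero on a PL-trivial element of $1+I^q$ for some $V$. Then $\zeta(\alpha)$ is additive in those $\alpha\in I^q$ for which $1+\alpha$ is PL-trivial.

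By Lemma~\ref{trivial} and naturality, $\zeta(a_ta_{x_0}\beta)\ne0$, where $t,x_0,x_1,\dots,x_p$ form a basis of characters of $V$ and
\[
\beta=a_{x_1}\cdots a_{x_p},\ \ p=q-2\quad(q\ge4),\qquad\beta=a_{x_1}+a_{x_2}-a_{x_1+x_2},\ \ p=2\quad(q=3).
\]
In both cases $p\ge2$, and $\beta$ becomes zero when any of $x_1,\dots,x_p$ is set to zero. Put
\[
X=1+[t][x_0]\beta=1+a_ta_{x_0}\beta+2a_t\beta+2a_{x_0}\beta+4\beta.
\]
The last four summands lie in $I^q$, and $w_4$ vanishes on each of them by \eqref{w4}. So $X$ is PL-trivial. The polynomial $\zeta(a_ta_{x_0}\beta)$ is divisible by $tx_0$, while the value of $\zeta$ on each of the other three summands is free of $t$ or of $x_0$. Hence $\zeta(X)\ne0$.

\smallskip
\emph{Step 2: a monomial with a large exponent of $t$.}
For a virtual $V'$-set $\beta'$, the set $[t]\beta'$ is the restriction to $C_2\times V'$ of the set $\beta'\sqcup\beta'$ of the wreath product $V'\wr C_2$. By Steenrod's description of the cohomology of a quadratic construction, a class restricted from the wreath product is a sum of terms
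\[
t^j\sum_it^{|\gamma|-i}\Sq^i\gamma,\qquad\gamma\in H^*(BV').
\]
If such a homogeneous sum is nonzero, its leading term in $t$ is $t^e\gamma$, where $\gamma$ is one of the classes in the sum and $e\ge|\gamma|$.

Apply this to $t$ and then to $x_0$, using the twice iterated wreath product. Let $e_1$ be the degree of $\zeta(X)$ in $t$. We find that $\zeta(X)$ contains a monomial $t^{e_1}x_0^{e_2}x_1^{d_1}\cdots x_p^{d_p}$ with
\begin{equation}\label{ineq}
e_1\ge e_2+\delta,\qquad e_2\ge\delta,\qquad\text{where}\quad\delta=d_1+\dots+d_p.
\end{equation}
Each $d_i$ is positive, since $X$ becomes $1$ when $x_i=0$. In particular, $\delta\ge2$.

\smallskip
\emph{Step 3: desuspension.}
Put $A=\RP^{d_1}\wedge\dots\wedge\RP^{d_p}$. A product splits stably into smash products, so $\beta$ comes from a stable cohomotopy class of $A$. Put $\epsilon=2$ if $\delta=2$, $\epsilon=1$ if $\delta=3$, and $\epsilon=0$ if $\delta\ge4$. Then $A$ is an $\epsilon$-fold suspension, since $\RP^1=S^1$. Let $k$ be the least even integer with $k\ge e_2+1-\epsilon$. By \eqref{ineq}, in each of the three cases
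\begin{equation}\label{k}
2\le k\le e_1-2.
\end{equation}

If $\delta\ge3$, then $k\ge\delta+1$, and Freudenthal's theorem represents $\beta$ by a map $\Sigma^kA\to S^k$. If $\delta=2$, then $A=S^2$ and the same is true, because $\eta^2$ exists on $S^2$. Likewise $[x_0]$ is represented by a map $\Sigma^{k+\epsilon}\RP^{e_2}_+\to S^{k+\epsilon}$. Using $\epsilon$ suspension coordinates of $A$, we can form the composite
\[
\Sigma^kA\wedge\RP^{e_2}_+\longrightarrow\Sigma^kA\longrightarrow S^k.
\]
After adjusting its sign, its adjoint $h\colon A\wedge\RP^{e_2}_+\to\Omega^kS^k$ stably represents $[x_0]\beta$.

\smallskip
\emph{Step 4: the neighbourhood.}
Pinch off two small antipodal discs from $S^k$. Map one of the resulting spheres by $h$, the other by the conjugate of $h$ under the antipodal map, and the rest by the identity. This gives a family of equivariant self-maps of $S^k$ of degree one. Its equivariant stable class is $1$ plus the transfer of $h$, so its Borel construction represents $X$.

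Use this family as a clutching function over the $2$-connected complex $B_0=\Sigma(A\wedge\RP^{e_2}_+)$. Pull the resulting fibration back to the manifold
\[
B=S^1\times\RP^{e_2}\times\RP^{d_1}\times\dots\times\RP^{d_p}.
\]
We obtain a fibration $\widetilde E\to B$, trivialized over $B^{(2)}$. Its Borel construction $\eta$ is stably the sum of $k+1$ copies of the tautological line bundle and the fibration clutched by $X$.

The normal invariant of $X$ is zero on $BV$. So it is also zero on the stable summand $A\wedge\RP^{e_2}_+\wedge\RP^\infty_+$ of the corresponding product. Thus $\eta$ has a PL reduction that comes from $B_0$ and is standard over $B^{(2)}$. The value of $c$ on this reduction is the product of the generator of $H^1(S^1)$ and $\zeta(X)$. By the choice of the monomial, this is $bt^{e_1}$, where $b$ is the top class of $B$.

Proposition~\ref{surgery} with $d=3$ gives a neighbourhood $N$ of $B$ of codimension $k+1$. The tangent bundle along the fibres of $N_h$ is a PL reduction of $\tau_B\oplus\eta$. Two reductions of one fibration differ by a map to $\GPL$, on which $c$ vanishes. Also $c(\tau_B)=0$. Hence $\hat c(N)=bt^{e_1}$. By \eqref{k} we have $e_1>k+1$, so Lemma~\ref{close} applies. This completes the proof of Theorem~\ref{detect}.\qed

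\subsection{Proof of Theorem \ref{ideal}}
By the theorem of W.~Browder, A.~Liulevicius and F.~Peterson \cite{BLP}, the ring homomorphism $\fN^{\PL}_*\to H_*(Z)$ given by characteristic numbers is onto, and its kernel is generated by $\fN_{>0}$. So the quotient of $\fN_n^{\PL}$ by $\fN_n$ and the decomposable elements is dual to the space of primitive classes in $H^n(Z)$.

A primitive class vanishes on the products $\RP^q\times F$ with $q\ge1$. By Theorem~\ref{detect}, each nonzero primitive class is therefore nonzero on $J$. Hence $J$ maps onto the above quotient. Since $J$ is an ideal, induction on the dimension gives $\fN^{\PL}_*=\fN_*+J$.

It remains to treat smooth classes. By Thom's theorem, $\fN_*$ is polynomial with one generator in each dimension $n\ne2^j-1$, and generators are recognized by their Newton numbers. Let $F=\RP^{n-q}$, where $1\le q\le n-1$, with the involution that changes the sign of one coordinate. Then $S^q\times_{C_2}F$ is the projectivization of $L\oplus\mathbb R^{n-q}$ over $\RP^q$, where $L$ is the tautological line bundle. Its Newton number is
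\[
\sum_{j\le q}\binom nj+n-q\equiv\binom{n-1}{q}+n-q\pmod2.
\]
For even $n\ge4$ this is odd if $q\ge2$ is a power of $2$ in the binary expansion of $n-1$. For odd $n\ne2^j-1$ there is an even $q$ for which $\binom{n-1}{q}$ is even, and the number is odd again.

So $J$ contains a polynomial generator of $\fN_*$ in every possible dimension except $2$. Thus $\fN_*^{\PL}/J$ is generated by $[\RP^2]$. All powers of $[\RP^2]$ have odd Euler characteristic, while the elements of $J$ have even Euler characteristic by Lemma~\ref{phiJ}. The theorem follows.\qed

\end{document}
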